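\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{runin}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ \rule{4pt}{4pt}\par\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\cale}{\mathcal E}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}

\begin{document}

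\begin{center}
{\LARGE\bf Simple bundles on positive principal\\[3mm] elliptic fibrations}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.72\linewidth}
{\bf Abstract}\\
Let $\pi:M\arrow X$ be a positive principal elliptic fibration, $\dim M\geq 3$.
Verbitsky deduced from the Kobayashi--Hitchin correspondence that every stable
bundle on $M$ is the pullback of a stable bundle on $X$, twisted by a line bundle.
We give a short proof which uses only classical facts about coherent cohomology.
After a generic twist, any bundle on $M$ has no cohomology on any fiber of $\pi$.
Such a bundle is isomorphic to all its translates, and a see-saw argument
then makes it descend if it is simple. In particular, every simple bundle on $M$,
stable or not, is a twisted pullback.
\end{minipage}

\tableofcontents
}

\section{Introduction}

Let $T$ be an elliptic curve. A {\bf principal elliptic fibration} is a
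holomorphic principal $T$-bundle $\pi:M\arrow X$ over a compact connected complex
manifold. It is {\bf positive} if $X$ carries a K\"ahler form $\omega_X$ such that
$\pi^*\omega_X$ is exact. The classical Hopf manifolds and the Calabi--Eckmann
manifolds are the basic examples. Our aim is a simpler proof of the main result
of Verbitsky's paper \cite{V}. Preferred metrics and stability are recalled in
Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
(\cite[Theorem 6.1]{V})
Suppose that $\pi:M\arrow X$ is a positive principal elliptic fibration with
$\dim_\C M\geq 3$, and that a holomorphic bundle $B$ on $M$ is stable for a
preferred metric. Then there are a holomorphic line bundle $L$ on $M$ and a stable
bundle $B_0$ on $X$ with $B\cong L\otimes\pi^*B_0$.
\end{theorem}

\pf See Subsection \ref{sub:stable}. \epf

The proof in \cite{V} starts from a Hermitian--Einstein connection on $B$. Its
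existence is the theorem of Li and Yau \cite{LY}, which extends the nonlinear
analysis of Uhlenbeck and Yau to non-K\"ahler manifolds. A Chern--Weil computation
shows that the connection is flat along the fibers, and its monodromy is then
cancelled by a line bundle. The same method was applied to diagonal Hopf manifolds
in \cite{V2} and to Higgs bundles in \cite{BMV}.

Recently Ornea and Verbitsky \cite{OV} dispensed with Hermitian--Einstein
connections for normal subvarieties of Hopf manifolds. In dimension at least
three, they filter every reflexive sheaf by twisted pullbacks, using Siu's
extension theorem and a GAGA theorem for cones which they develop. Their argument
takes place on an infinite cyclic covering, so it does not reach simply connected
fibrations such as the Calabi--Eckmann manifolds.

We need neither a special metric on $B$ nor an extension theorem. The tools are
Kodaira embedding, Serre vanishing, Serre duality and Grauert's theorems on direct
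images. Call a bundle $E$ on $M$ {\bf fiberwise acyclic} if
$H^0(C,E)=H^1(C,E)=0$ for every fiber $C$ of $\pi$. The proof rests on two
observations.

\begin{proposition}\label{prop:intro1}
On a positive principal elliptic fibration of dimension at least three, every
holomorphic bundle becomes fiberwise acyclic after a twist by a suitable line bundle.
\end{proposition}

\pf See Proposition \ref{prop:twist}. \epf

\begin{proposition}\label{prop:intro2}
A fiberwise acyclic bundle is isomorphic to each of its translates under $T$.
\end{proposition}

\pf See Proposition \ref{prop:invariant}. \epf

Recall that a bundle is {\bf simple} if all its holomorphic endomorphisms are
scalar. Stable bundles are simple, and the two propositions give a statement in
which no metric appears.

\begin{theorem}
On a positive principal elliptic fibration of dimension at least three, every
simple bundle has the form $L\otimes\pi^*B_0$, with $L$ a line bundle.
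\end{theorem}

\pf See Theorem \ref{thm:simple}. \epf

Several ingredients have earlier sources. The line bundles of Section
\ref{sec:line} are those of \cite[Remark 5.4]{V}, with the real parameter made
complex. The first step in the proof of Proposition \ref{prop:intro1} imitates the
usual proof of the Enriques--Severi--Zariski lemma by duality. The closest earlier
statement to that proposition is Vuletescu's theorem \cite{Vu}, which gives
semistability on a \emph{general} fiber under weaker assumptions on $\pi$; see
also the spectral covers of \cite{BHT}. We need acyclicity on \emph{every} fiber.
Proposition \ref{prop:intro2} is a relative form of the construction of the
Cauchy--Szeg\H o kernel of an acyclic bundle on a curve (\cite{BV}, \cite{BZB}).
The see-saw argument is familiar from the theory of abelian varieties and their
semi-homogeneous bundles (\cite{Mum}, \cite{Muk}). No result of these works is
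assumed below.

\section{Elliptic fibrations, stability and direct images}\label{sec:prelim}

\subsection{Notation}

From now on, $\pi:M\arrow X$ is a positive principal elliptic fibration with group
$T=\C/\Gamma$, and $n=\dim_\C M\geq 3$. Bundles are holomorphic unless stated
otherwise. The action is written $a(m,z)=m+z$. It defines the translations
$\tau_z:M\arrow M$ and the parametrizations $j_m:T\arrow M$ of the fibers, by
\[
\tau_z(m)=j_m(z)=m+z .
\]
The projections of $M\times T$ are denoted by $q:M\times T\arrow M$ and
$p:M\times T\arrow T$.

Every bundle $E$ on $M$ has degree zero on every fiber $C$. Indeed,
$\pi^*\omega_X^{n-1}$ is exact, and integration along the fibers gives
\begin{equation}\label{eq:degzero}
\deg(E|_C)\int_X\omega_X^{n-1}=\int_M c_1(E)\wedge\pi^*\omega_X^{n-1}=0 .
\end{equation}

\subsection{Preferred metrics and stability}\label{sub:stability}

\begin{definition}
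A Hermitian metric on $M$ is {\bf preferred} if it is invariant under $T$ and
makes $\pi$ a Riemannian submersion onto $(X,\omega_X)$. Its Hermitian form is then
$\omega=\pi^*\omega_X+\omega_T$, where the vertical part $\omega_T$ satisfies
$\omega_T^2=0$.
\end{definition}

Degrees on $M$ are taken with respect to a {\bf Gauduchon} form $u\omega$ in the
conformal class of $\omega$. This means that $u>0$ and
$\partial\bar\partial(u\omega)^{n-1}=0$.\footnote{In \cite{V} the preferred metric
itself is used as the Gauduchon metric, and the reader may put $u=1$. By
\eqref{eq:push} and the lines after it, this forces the fibers to have constant
area. We allow $u$ in order to cover all preferred metrics. It exists and is unique
up to a constant factor by \cite{Ga}.}
For a torsion-free coherent sheaf $F\neq0$, put
\[
\deg F=\int_M\ii\Theta\wedge(u\omega)^{n-1},\qquad
\slope(F)=\frac{\deg F}{\rk F},
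\]
where $\Theta$ is the curvature of any Hermitian metric on $\det F$. On $X$ one
uses $\omega_X^{n-2}$ in the same way.

\begin{definition}
A bundle $B$ is {\bf stable} if $\slope(F)<\slope(B)$ for each coherent subsheaf
$F\subset B$ with $0<\rk F<\rk B$.
\end{definition}

We recall why a stable bundle $B$ is simple. Given an endomorphism, subtract one of
its eigenvalues at some point. The result $\varphi$ has constant determinant, equal
to zero. If $\varphi\neq 0$, its kernel and image both have slope less than
$\slope(B)$. This is impossible, since their ranks and degrees add up to those of $B$.

\subsection{Three classical theorems}

The proof of Theorem \ref{thm:main} uses the following general results.

\begin{theorem}\label{thm:grauert}
(Grauert; see \cite[Chapter 10]{GR}, \cite[Chapter III]{BS})
Let $f:Y\arrow S$ be a proper holomorphic submersion of connected complex
manifolds, with fibers $Y_s$ of dimension $d$. Let $F$ be a coherent sheaf and $E$
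a vector bundle on $Y$.
\begin{description}
\item[(i)] The sheaves $R^if_*F$ are coherent, and vanish for $i>d$.
\item[(ii)] The set of $s\in S$ with $H^i(Y_s,E)\neq 0$ is closed and analytic.
\item[(iii)] If $\dim H^0(Y_s,E)$ is constant, then $f_*E$ is a vector bundle, and
restriction identifies its fiber at $s$ with $H^0(Y_s,E)$.
\end{description}
\end{theorem}

\begin{theorem}\label{thm:serre}
(Kodaira \cite{Ko}, Serre \cite{S2})
A compact complex manifold with a positively curved Hermitian line bundle $N$ is
projective. For any coherent sheaf $F$ on it and all $k\gg0$, the sheaf
$F\otimes N^k$ is globally generated and has no higher cohomology.
\end{theorem}

\begin{theorem}
(Serre duality \cite{S1})
For a bundle $E$ on a compact complex $n$-manifold $M$, the spaces $H^i(M,E)$ and
$H^{n-i}(M,E^*\otimes K_M)$ are dual.
\end{theorem}

\section{Line bundles on positive fibrations}\label{sec:line}

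\begin{proposition}\label{prop:line}
There is a holomorphic family of line bundles $L_t$ on $M$, $t\in\C$, with
$L_s\otimes L_t\cong L_{s+t}$ and the following properties.
\begin{description}
\item[(i)] The line bundle $\xi_t:=j_m^*L_t$ on $T$ does not depend on $m\in M$.
Every line bundle of degree zero on $T$ is isomorphic to some $\xi_t$.
\item[(ii)] For some $\lambda\in\C$ we have $L_\lambda\cong\pi^*N$, where $N$ is a
positively curved line bundle on $X$.
\end{description}
\end{proposition}

\pf Write $\pi^*\omega_X=d\eta$ with $\eta$ real and, after averaging,
$T$-invariant. Put $\alpha=\eta^{0,1}$, so that
$\bar\partial\alpha=(d\eta)^{0,2}=0$. Let $v$ be the vertical vector field induced
by $\partial/\partial z$. By Cartan's formula, $c:=\eta(\bar v)$ is constant. It is
non-zero, since otherwise $\eta$ would descend to $X$ and $\omega_X$ would be
exact. As $\alpha(v)=0$ and $\alpha(\bar v)=c$, Cartan's formula also shows that
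$d\alpha$ vanishes on vertical vectors. Hence $d\alpha=\pi^*\beta$ for a
$(1,1)$-form $\beta$ on $X$, and $\beta+\bar\beta=\omega_X$.

On the trivial smooth line bundle over $M$, consider the unitary connection
$\nabla_t$ and its curvature $\Theta_t$:
\[
\nabla_t=d-\ii(t\alpha+\bar t\bar\alpha),\qquad
\ii\Theta_t=\pi^*(t\beta+\bar t\bar\beta).
\]
The operator $\bar\partial-\ii t\alpha$ has square zero on $M\times\C$. It defines
the holomorphic family $L_t$, and clearly $L_s\otimes L_t\cong L_{s+t}$.

Since $j_m^*\alpha=c\,d\bar z$, the connection $j_m^*\nabla_t$ is flat and
independent of $m$. Its holonomy along $\gamma\in\Gamma$ is
$\exp\bigl(2\ii\Re(tc\bar\gamma)\bigr)$. Every unitary character of $\Gamma$ has
this form, and every line bundle of degree zero on $T$ comes from such a character.
This proves (i).

The values of $t$ with trivial holonomy form a lattice of rank two in $\C$. Those
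with $t\beta+\bar t\bar\beta>0$ form an open cone containing $1$. Choose a lattice
point $\lambda$ in this cone. Locally over $X$, the bundle $L_\lambda$ has smooth
unit sections which are parallel along the fibers. Their transition functions come
from $X$. So do their connection forms $A$, because both $A$ and
$dA=\Theta_\lambda$ vanish on vertical vectors. Thus $(L_\lambda,\nabla_\lambda)$
descends to a Hermitian line bundle $N$ on $X$, with
$\ii\Theta_N=\lambda\beta+\bar\lambda\bar\beta>0$. This proves (ii). \epf

\begin{remark}
In particular $X$ is projective, so the projectivity assumption in the
filtrability theorem \cite[Theorem 6.5]{V} always holds.
\end{remark}

\section{Fiberwise acyclic bundles}

\subsection{A generic twist is fiberwise acyclic}

The next proposition is the only place where $n\geq3$ is needed.

\begin{proposition}\label{prop:twist}
Let $B$ be any bundle on $M$. Then $B\otimes L_t$ is fiberwise acyclic for all but
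countably many $t\in\C$.
\end{proposition}

\pf Let $L_\lambda\cong\pi^*N$ be as in Proposition \ref{prop:line}. For any
bundle $E$ on $M$ and $k\gg0$, Theorem \ref{thm:serre} and the Leray spectral
sequence give
\[
H^i(M,E\otimes L_{k\lambda})=H^0(X,R^i\pi_*E\otimes N^k),
\]
and the sheaf on the right is globally generated. Therefore
\begin{equation}\label{eq:criterion}
R^i\pi_*E=0\quad\Longleftrightarrow\quad
H^i(M,E\otimes L_{k\lambda})=0\ \text{ for all }k\gg0 .
\end{equation}
We use this once in each direction.

The fibers are curves and $n-1\geq2$, so $R^{n-1}\pi_*(B^*\otimes K_M)=0$. By
\eqref{eq:criterion} and Serre duality, $H^1(M,B\otimes L_{-k\lambda})=0$ for
$k\gg0$. Hence the set
\[
\Sigma=\{t\in\C\ :\ H^1(M,B\otimes L_t)\neq0\}
\]
is not all of $\C$. It is analytic by Theorem \ref{thm:grauert} (ii), so it is at
most countable.

Take any $t$ outside the countable set $\Sigma+\Z\lambda$, and put
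$E=B\otimes L_t$. Then $H^1(M,E\otimes L_{k\lambda})=0$ for every $k\in\Z$, so
$R^1\pi_*E=0$ by \eqref{eq:criterion}. Let $C$ be a fiber, with ideal sheaf $I_C$.
The exact sequence
\[
R^1\pi_*E\arrow R^1\pi_*(E|_C)\arrow R^2\pi_*(I_CE)=0
\]
gives $H^1(C,E)=0$. Finally, $\chi(C,E)=0$ by \eqref{eq:degzero} and
Riemann--Roch, so $H^0(C,E)=0$ too. \epf

\subsection{Translation invariance}

\begin{proposition}\label{prop:invariant}
If $E$ is fiberwise acyclic, then $\tau_z^*E\cong E$ for all $z\in T$.
\end{proposition}

\pf Let $o\in T$ be the origin, and consider the bundle
\[
\cale=a^*E\otimes p^*\calo_T(o)
\]
on $M\times T$. It restricts to $\tau_z^*E$ on $M\times\{z\}$, and to
$(j_m^*E)(o)$ on $\{m\}\times T$. Since $j_m^*E$ has no cohomology, the exact
sequence
\[
0\arrow j_m^*E\arrow (j_m^*E)(o)\arrow\cale|_{(m,o)}\arrow0
\]
shows that the evaluation map $H^0(\{m\}\times T,\cale)\arrow\cale|_{(m,o)}$ is
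bijective for each $m$. By Theorem \ref{thm:grauert} (iii), $W:=q_*\cale$ is a
bundle on $M$, and the natural map $q^*W\arrow\cale$ is invertible along
$M\times\{o\}$. As $M$ is compact, it is invertible on $M\times U$ for a
neighbourhood $U$ of $o$. Restricting to $M\times\{z\}$, we get $\tau_z^*E\cong W$
for all $z\in U$, including $z=o$. The subgroup $\{z\in T:\tau_z^*E\cong E\}$ thus
contains $U$, and so equals $T$. \epf

\section{The structure theorem}

\subsection{Simple bundles}

\begin{theorem}\label{thm:simple}
Let $B$ be a simple bundle on $M$. Then $B\cong L_s\otimes\pi^*B_0$ for some
$s\in\C$ and some bundle $B_0$ on $X$.
\end{theorem}

\pf Twisting by $L_t$ affects neither the hypothesis nor the conclusion. By
Propositions \ref{prop:twist} and \ref{prop:invariant}, we may therefore assume
that $\tau_z^*B\cong B$ for all $z\in T$. As $B$ is simple, each space
$\Hom(B,\tau_z^*B)$ is a line spanned by an isomorphism. By Theorem
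\ref{thm:grauert} (iii), these lines are the fibers of the line bundle
$\xi:=p_*\mathcal{H}om(q^*B,a^*B)$ on $T$, and the natural map
\[
p^*\xi\otimes q^*B\arrow a^*B
\]
is an isomorphism. Restricting it to $\{m\}\times T$, we find that
$j_m^*B\cong\xi^{\oplus\rk B}$ for every $m\in M$.

By \eqref{eq:degzero}, $\xi$ has degree zero, so $\xi\cong\xi_s$ for some $s$ by
Proposition \ref{prop:line} (i). Then $B\otimes L_{-s}$ is trivial on every fiber.
By Theorem \ref{thm:grauert} (iii) again, $B_0:=\pi_*(B\otimes L_{-s})$ is a
bundle, and $\pi^*B_0\arrow B\otimes L_{-s}$ is an isomorphism. \epf

\subsection{Stable bundles}\label{sub:stable}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
A stable bundle $B$ is simple, so $B\cong L\otimes\pi^*B_0$ by Theorem
\ref{thm:simple}. To see that $B_0$ is stable, we compare degrees on $M$ and $X$.
For any $2$-form $\rho$ on $X$, integration along the fibers gives
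\begin{equation}\label{eq:push}
\int_M\pi^*\rho\wedge(u\omega)^{n-1}=\int_X h\,\rho\wedge\omega_X^{n-2},
\end{equation}
where $h(x)=(n-1)\int_{\pi^{-1}(x)}u^{n-1}\omega>0$. Take
$\rho=\ii\partial\bar\partial h$. The left side vanishes by the Gauduchon
condition, and the right side is
$-\int_X\ii\partial h\wedge\bar\partial h\wedge\omega_X^{n-2}$. So $h$ is a
positive constant.

Let $F\subset B_0$ be a non-zero coherent subsheaf. Since $\pi$ is flat,
$L\otimes\pi^*F$ is a subsheaf of $B$ of rank $\rk F$, and
$\det\pi^*F=\pi^*\det F$. By \eqref{eq:push},
\[
\slope(L\otimes\pi^*F)=\deg L+h\slope(F).
\]
This also holds for $F=B_0$. If $\rk F<\rk B_0$, the stability of $B$ now gives
$\slope(F)<\slope(B_0)$. \epf

\subsection{Curvature of Hermitian--Einstein bundles}

In \cite{V}, Theorem \ref{thm:main} is derived from the following statement. We
finish by recovering it as a consequence of Theorem \ref{thm:simple}. A metric on a
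bundle is {\bf Hermitian--Einstein} if the contraction of its curvature with
$\omega$ is a constant multiple of the identity.

\begin{corollary}
(\cite[Theorem 4.3]{V})
For a preferred metric on $M$, the curvature of any Hermitian--Einstein bundle $B$
vanishes on vertical vectors.
\end{corollary}

\pf We use two standard consequences of the Bochner formula (see
\cite[Chapter 2]{LT}). A Hermitian--Einstein bundle is an orthogonal sum of simple
ones, and two Hermitian--Einstein metrics on a simple bundle differ by a constant
factor. By the first fact and Theorem \ref{thm:simple}, we may assume that
$B=L_s\otimes\pi^*B_0$ is simple.

The metric of $B$ is the product of the standard metric on $L_s$ and a metric $H$
on $\pi^*B_0$. Its curvature is $\Theta_s\operatorname{Id}+\Theta_H$. Since
$\omega$ and $\Theta_s$ are $T$-invariant, each translate $\tau_z^*H$ also gives a
Hermitian--Einstein metric on $B$. Hence $\tau_z^*H=\kappa(z)H$ for a continuous
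homomorphism $\kappa:T\arrow\R^{>0}$, which is trivial because $T$ is compact. So
$H$ descends to $X$, and both $\Theta_H$ and $\Theta_s$ are pullbacks. \epf

\end{document}
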